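\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Smoothing Nearly Conformal Mappings in Space Without Loss of Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension $n\ge3$ a quasiconformal mapping of small dilation is a limit of diffeomorphisms with the same boundary values and, up to an arbitrarily small error, no larger dilation. This holds for every dilation function with a smooth nondegenerate minimum, including the Hilbert--Schmidt and Ahlfors dilations. For the outer, inner and linear dilations it holds up to a quadratic error. We also show that, on entire mappings of small dilation, the Poisson semigroup is a flow of diffeomorphisms along which the dilation does not increase.
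\end{abstract}
\maketitle

\section{Introduction}

Let $\Om,\Om'$ be domains in $\R^n$. A homeomorphism $u:\Om\to\Om'$ is \emph{quasiconformal} (qc) if it belongs to $W^{1,n}_{loc}$ and $|du|^n\le K\det du$ a.e.\ for some constant $K$. Throughout, $|A|$ is the Hilbert--Schmidt norm of a matrix $A$, and $\lambda_1\ge\dots\ge\lambda_n$ are its singular values.

The deviation of $u$ from conformality is recorded by a \emph{dilation function} of $du$. The oldest ones are the outer, inner and linear dilations
\begin{equation}\label{classical}
K_O(A)=\frac{\lambda_1^n}{\det A},\qquad K_I(A)=\frac{\det A}{\lambda_n^n},\qquad H(A)=\frac{\lambda_1}{\lambda_n},
\end{equation}
see \cite{Va}. These are not differentiable functions of $A$. In variational problems one often uses instead the Hilbert--Schmidt dilation (see \cite{IM}) or the dilation of Ahlfors \cite{Ah},
\begin{equation}\label{smooth}
\frac{|A|}{(\det A)^{1/n}}\qquad\text{and}\qquad\sum_{i=1}^n\Big(\log\frac{\lambda_i}{(\det A)^{1/n}}\Big)^2 .
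\end{equation}
For any dilation function $\K$ we write $\K_u(x)=\K(du(x))$ and $\K(u,\Om)=\esssup_\Om\K_u$.

This paper concerns the \emph{sharp approximation problem}: given a qc mapping $u$ and $\e>0$, can $u$ be approximated by diffeomorphisms $v$ with
\begin{equation}\label{problem}
\K(v,\Om)\le\K(u,\Om)+\e\ ?
\end{equation}
The value of the constant is what matters here. Approximation with a larger constant is enough for qualitative purposes. It does not allow one to pass a sharp estimate from smooth mappings to general ones, and it does not tell whether the least dilation with given boundary values is the same in the two classes.

In the plane the answer is affirmative. One smooths the Beltrami coefficient and solves the Beltrami equation; see \cite[V.4.3]{LV}, and \cite{Bi} for a bi-Lipschitz version with fixed boundary values. In space the Beltrami system is overdetermined and this method is not available. Kopylov \cite{Ko} showed that spatial mappings close to conformal ones are limits of smooth qc mappings; see \cite{Re94} for the stability theory of such mappings. Kiikka \cite{Ki} proved that in dimension three every qc mapping is a limit of diffeomorphisms whose dilation is bounded in terms of that of $u$. Recently McMillan \cite{Mc} showed that for each $K'>1$ there is $K>1$ such that $K$-qc mappings of closed manifolds are limits of $K'$-qc piecewise linear homeomorphisms. The solution of the three dimensional Ball--Evans problem in \cite{OA} gives approximation in Sobolev norms, which does not control the supremum of the dilation. To our knowledge, \eqref{problem} has not been established in any dimension $n\ge3$, for any of the dilations above, on any nontrivial range of values of $\K(u,\Om)$.

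\bigskip

In the present work we solve the problem for nearly conformal mappings, in all dimensions $n\ge3$, for a class of dilation functions that contains \eqref{smooth}. To describe this class we need the Ahlfors operator
\[
S(B)=\frac{B+B^T}{2}-\frac1n\tr(B)\,I .
\]

\begin{dfn}\label{regular}
A continuous function $\K:GL^+(n)\to[0,\infty)$ is a \emph{regular dilation function} if
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\K(\lambda RAR')=\K(A)$ for all $\lambda>0$ and $R,R'\in SO(n)$;
\item $\K(A_k)\to0$ implies $H(A_k)\to1$;
\item $\K$ is $C^2$ near $I$, and $\K(I+B)=c|S(B)|^2+o(|B|^2)$ for some $c>0$.
\end{enumerate}
\end{dfn}

After subtracting their minimum values, both functions in \eqref{smooth} are regular. So is $(\sum_i\lambda_i^p)^{1/p}(\det A)^{-1/n}-n^{1/p}$ for every $0<p<\infty$. If $\K$ is regular then so is $A\mapsto\K(A^{-1})$.

\begin{thrm}\label{main}
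Let $n\ge3$ and let $\K$ be a regular dilation function. There exists $\kappa=\kappa(n,\K)>0$ with the following property. Let $u:\Om\to\Om'$ be qc with $\K(u,\Om)<\kappa$, let $\e>0$, and let $\tau:\Om\to(0,\infty)$ be continuous. Then there is a qc $C^\infty$ diffeomorphism $v$ of $\Om$ onto $\Om'$ such that, for every $x\in\Om$,
\begin{equation}\label{main est}
|v(x)-u(x)|<\tau(x)\qquad\text{and}\qquad \K_v(x)\le\K\big(u,\Om\cap B(x,\tau(x))\big)+\e .
\end{equation}
Moreover, if $u$ is a $C^\infty$ diffeomorphism near a relatively closed set $E\subset\Om$, then one can take $v=u$ near $E$.
\end{thrm}

In particular, below the threshold $\kappa$ the extremal problem has no Lavrentiev gap.

\begin{cor}\label{gap}
Let $\Om$ be bounded, and let $\mathcal A$ be the class of qc mappings of $\Om$ that extend continuously to $\bar\Om$ with prescribed values on $\p\Om$. If $\inf_{u\in\mathcal A}\K(u,\Om)<\kappa$, then the infimum does not change when $\mathcal A$ is replaced by the subclass of mappings that are $C^\infty$ diffeomorphisms in $\Om$.
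\end{cor}

By (a), the dilation of a mapping between oriented Riemannian manifolds is well defined, and the same threshold works in that setting.

\begin{thrm}\label{manifold}
Let $X,Y$ be closed, connected, oriented Riemannian manifolds of dimension $n\ge3$, and let $u:X\to Y$ be qc with $\K(u,X)<\kappa$. For every $\e>0$, the mapping $u$ is a uniform limit of $C^\infty$ diffeomorphisms $v$ with $\K(v,X)\le\K(u,X)+\e$.
\end{thrm}

The dilations \eqref{classical} are not regular. For them we obtain \eqref{problem} to first order.

\begin{thrm}\label{thm classical}
For $n\ge3$ there are $H_n>1$ and $C_n>0$ with the following property. If $u:\Om\to\Om'$ is qc with $H(u,\Om)<H_n$ and $\tau:\Om\to(0,\infty)$ is continuous, then there is a $C^\infty$ diffeomorphism $v$ of $\Om$ onto $\Om'$ such that $|v-u|<\tau$ and
\[
K(v,\Om)\le K(u,\Om)+C_n\big(H(u,\Om)-1\big)^2\qquad\text{for each }K\in\{K_O,K_I,H\}.
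\]
\end{thrm}

For entire mappings the error $\e$ can be removed, and the approximations are given by a linear flow. Let $P(y)=c_n(1+|y|^2)^{-(n+1)/2}$ be the Poisson kernel, and let $P_t(y)=t^{-n}P(y/t)$.

\begin{thrm}\label{flow}
Let $n\ge3$ and let $u:\R^n\to\R^n$ be qc with $\K(u,\R^n)<\kappa$. For every $t>0$ the formula
\begin{equation}\label{def flow}
u_t(x)=u(0)+\int_{\R^n}\big[u(x+y)-u(y)\big]P_t(y)\,dy
\end{equation}
defines a real analytic qc diffeomorphism of $\R^n$, and
\begin{equation}\label{jensen entire}
\K_{u_t}\le P_t*\K_u\qquad\text{everywhere in }\R^n .
\end{equation}
Moreover, $t\mapsto\K(u_t,\R^n)$ is nonincreasing and $u_t\to u$ locally uniformly as $t\to0$.
\end{thrm}

\begin{rmrk}
Some bound on the dilation is necessary in general. By Milnor \cite{Mi}, there is an orientation preserving diffeomorphism $\psi$ of $S^6$ that does not extend to a diffeomorphism of the closed unit ball. The mapping $u(x)=|x|\psi(x/|x|)$ is qc in $\R^7$ and smooth off the origin, but no diffeomorphism agrees with it on $E=\{|x|\ge1\}$. Thus Theorem \ref{main} fails for large dilation when $n=7$. So does Theorem \ref{manifold}, because Milnor's exotic sphere is bi-Lipschitz equivalent to $S^7$.

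We do not settle \eqref{problem} for large dilation in dimension three, and we do not know whether the quadratic term in Theorem \ref{thm classical} can be removed. Remark \ref{spiral} shows that the flow \eqref{def flow} does not remove it. The constant $\kappa$ comes from a compactness argument and is not explicit.
\end{rmrk}

All these results rest on a Jensen inequality for the nonconvex function $\K$, Proposition \ref{jensen}. For a compactly supported mollifier such an inequality cannot hold without an error term, since the mollification of an inversion is not conformal. The obstruction comes from the quadratic vector fields in the kernel of $S$. Their differentials are not square integrable against the Poisson kernel, and as a result $P$ supports a Korn inequality in which these fields do not appear (Lemma \ref{korn}). This inequality makes the second variation of $\K$ positive with no boundary conditions.

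We then control the nonlinear remainder by the small mean oscillation of $du$. The idea of combining a positive second variation with small mean oscillation goes back to John \cite{Jo} and was developed by Kristensen and Taheri \cite{KT} and by Spector and Spector \cite{SS}. Weighted Korn inequalities in unbounded domains were studied by Kondrat'ev and Oleinik \cite{KO}.

\section{Preliminaries}

From now on $n\ge3$ and $\K$ is a fixed regular dilation function. The letter $C$ denotes positive constants that depend only on $n$, unless stated otherwise. We set $CO(n)=\{\lambda R:\lambda>0,\ R\in SO(n)\}$.

A qc mapping preserves orientation and has $\det du>0$ a.e. We use three further classical facts. The first combines the compactness and lower semicontinuity theorems \cite[\S\S19--21, 37]{Va} with Liouville's theorem \cite[Chapter 5]{IM}.

\begin{prop}\label{compact}
Let $\Om_k$ be an increasing sequence of domains with union $\R^n$. Let $u_k$ be qc in $\Om_k$, with $H(u_k,\Om_k)\to1$, $u_k(0)=0$ and $|u_k(e_1)|=1$. Then a subsequence converges locally uniformly to a linear map $A\in CO(n)$.
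\end{prop}

\begin{prop}[Zorich \cite{Zo}]\label{zorich}
A local diffeomorphism $u:\R^n\to\R^n$, $n\ge3$, with $\det du>0$ and $H(u,\R^n)<\infty$ is a diffeomorphism onto $\R^n$.
\end{prop}

All cubes are open and parallel to the axes, and $\Lambda Q$ is the cube concentric with $Q$ and $\Lambda$ times as large. We write
\[
[F]_Q=\Big(\frac1{|Q|}\int_Q|F|^2\,dx\Big)^{1/2}.
\]

\begin{prop}[Reshetnyak \cite{Re70}; see also \cite{Da}]\label{korn cube}
For every cube $Q$ and every $w\in W^{1,2}(Q,\R^n)$, $n\ge3$, there is a vector field $Z(x)=a+Bx+2(b\cdot x)x-|x|^2b$, with $S(B)=0$, such that $[dw-dZ]_Q\le C[S(dw)]_Q$.
\end{prop}

The set $\{A\in GL^+(n):H(A)\le3,\ |A|=1\}$ is compact. Hence for every $\e>0$ there is $\sigma>0$ such that, for $A\in GL^+(n)$,
\begin{equation}\label{unif cont}
H(A)\le2,\ \ |A'-A|\le\sigma|A|\quad\Longrightarrow\quad \det A'>0,\ \ H(A')\le3,\ \ |\K(A')-\K(A)|\le\e .
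\end{equation}
The same is true with $\log K_O$, $\log K_I$ or $\log H$ in place of $\K$.

Next we truncate the Poisson kernel. Let $Q_j=(-2^j,2^j)^n$ for $j\ge0$. Fix an integer $m$ with $2^m>2\sqrt n$, and a smooth radial function $0\le\chi\le1$ that equals $1$ on $Q_0$ and has compact support in $Q_m$. For $N\ge0$ set
\[
\phi_N(y)=\gamma_N\,\chi(2^{-N}y)P(y),\qquad J=N+m,
\]
where $\gamma_N$ is chosen so that $\int\phi_N=1$. Then $1\le\gamma_N\le C$, $\gamma_N\to1$, and $\phi_N$ is supported in $Q_J$. We measure functions on $Q_J$ with the norm
\[
\|F\|_J^2=\sum_{j=0}^J2^{-j}[F]_{Q_j}^2 .
\]
On $Q_j\setminus Q_{j-1}$ (on $Q_0$ if $j=0$), the kernel $P$ is comparable to $2^{-j(n+1)}$. So is the weight $\sum_{i=j}^k2^{-i}|Q_i|^{-1}$, for any $k\ge j$. Therefore
\begin{equation}\label{compare}
C^{-1}\|F\|_N^2\le\int|F|^2\phi_N\le C\|F\|_J^2 .
\end{equation}

\section{The oscillation of the differential}

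We denote by $A_Q$ the mean value of $du$ over a cube $Q$. The following lemma is a weak form of Reshetnyak's stability theorem \cite{Re94}. We include its short proof.

\begin{lemma}\label{stability}
For every $\eta\in(0,1)$ there are $\kappa>0$ and $\Lambda\ge1$, depending only on $\eta,n,\K$, with the following property. If $u$ is qc in $\Lambda Q$ and $\K(u,\Lambda Q)<\kappa$, then
\begin{equation}\label{osc}
[du-A_Q]_Q\le\eta|A_Q|,\qquad\text{and}\qquad|A_Q-A|\le\eta|A|\ \text{ for some }A\in CO(n).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $A\in CO(n)$ with $[du-A]_Q\le\frac\eta2|A|$. Indeed, then $|A_Q-A|\le\frac\eta2|A|$, so $|A|\le2|A_Q|$, and $[du-A_Q]_Q\le[du-A]_Q$.

We may assume $Q=Q_0$. If the claim is false, then for each $k\ge2$ there is a qc mapping $u_k$ of $kQ_0$, with $\K(u_k,kQ_0)<1/k$, for which no such $A$ exists. After a translation and a dilation of the target, $u_k(0)=0$ and $|u_k(e_1)|=1$. By Definition \ref{regular}(b) and Proposition \ref{compact}, a subsequence converges locally uniformly to some $A\in CO(n)$. Since $H(u_k,kQ_0)\to1$,
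\[
\int_{Q_0}|du_k|^n\le(1+o(1))\,n^{n/2}\int_{Q_0}\det du_k\le(1+o(1))\,n^{n/2}|u_k(Q_0)| .
\]
The upper limit of the right-hand side is at most $n^{n/2}\det A\,|Q_0|=|A|^n|Q_0|$. Thus $du_k\rightharpoonup A$ in $L^n(Q_0)$ and the norms converge. By uniform convexity $du_k\to A$ in $L^n(Q_0)$, hence in $L^2(Q_0)$. This is a contradiction.
\end{proof}

For the rest of this section we fix $\eta$, take $\kappa$ and $\Lambda$ from Lemma \ref{stability}, and assume that $u$ is qc in $\Lambda Q_J$ with $\K(u,\Lambda Q_J)<\kappa$. Then \eqref{osc} holds for every cube $Q\subset Q_J$. We abbreviate $A_j=A_{Q_j}$. After composing $u$ on the left with an element of $CO(n)$, we may assume that
\begin{equation}\label{normal}
|A_0-I|\le\sqrt n\,\eta .
\end{equation}
Set
\[
M=\int du\,\phi_N,\qquad G=du-M .
\]

\begin{lemma}\label{chain}
If $\eta$ is small enough, depending only on $n$, then for $0\le i\le j\le J$,
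\begin{equation}\label{chain1}
[du-A_i]_{Q_j}\le C\eta\,2^{(j-i)/4}|A_i| .
\end{equation}
Moreover,
\begin{equation}\label{chain2}
|M-I|+|M-A_0|\le C\eta\qquad\text{and}\qquad[G]_{Q_j}\le C\eta\,2^{j/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q'\subset Q\subset Q_J$, where $Q'$ has half the side length of $Q$. Then
\[
|A_{Q'}-A_Q|\le[du-A_Q]_{Q'}\le2^{n/2}\eta|A_Q| .
\]
If $2^{n/2}\eta\le\frac12$, it follows that
\begin{equation}\label{neighbor}
|A_{Q'}-A_Q|\le C_0\eta\min\{|A_Q|,|A_{Q'}|\},\qquad C_0=2^{1+n/2}.
\end{equation}
In particular $|A_l|\le(1+C_0\eta)^{l-i}|A_i|$ for $l\ge i$. Hence
\[
[du-A_i]_{Q_j}\le\eta|A_j|+\sum_{l=i}^{j-1}|A_{l+1}-A_l|\le C_0\eta\,(j-i+1)(1+C_0\eta)^{j-i}|A_i| .
\]
This gives \eqref{chain1} as soon as $1+C_0\eta\le2^{1/8}$. By \eqref{compare}, \eqref{normal}, and \eqref{chain1} with $i=0$,
\[
|M-A_0|^2\le\int|du-A_0|^2\phi_N\le C\eta^2\sum_{j\ge0}2^{-j}2^{j/2}\le C\eta^2 .
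\]
Both estimates in \eqref{chain2} follow.
\end{proof}

The next lemma says that the large values of $G$ carry only a small \emph{fraction} of its norm, however small that norm may be.

\begin{lemma}\label{absorb}
Let $0<\delta<1$, and let $\mathbf 1_\delta$ be the characteristic function of $\{|G|>\delta\}$. If $\eta/\delta$ is small enough, depending only on $n$, then
\[
\|G\mathbf 1_\delta\|_J^2\le C\frac{\eta^2}{\delta^2}\|G\|_J^2 .
\]
\end{lemma}

\begin{proof}
Call a cube $Q\subset Q_J$ \emph{good} if $|A_Q-M|\le\delta/2$, and \emph{bad} otherwise. By \eqref{chain2}, $Q_0$ is good. Let $Q$ be a bad cube that is contained in a good cube of twice its side length, or that contains a good cube of half its side length. By \eqref{neighbor} and \eqref{chain2},
\[
|A_Q-M|\le\frac\delta2+C\eta\le\frac{3\delta}4\qquad\text{and}\qquad|A_Q|\le C .
\]
At a point where $|G|>\delta$ we thus have $|G|\le|du-A_Q|+\frac34|G|$. Also $[G]_Q\ge|A_Q-M|$. Hence every such cube satisfies
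\begin{equation}\label{stop}
|G|\mathbf 1_\delta\le4|du-A_Q|\ \text{ a.e.\ in }Q_J,\qquad[G]_Q>\frac\delta2,\qquad|A_Q|\le C .
\end{equation}

Let $i$ be the first index for which $Q_i$ is bad, with $i=J+1$ if there is none.

For $j<i$, consider the maximal bad cubes obtained from $Q_j$ by repeated bisection. They are disjoint and satisfy \eqref{stop}. By the Lebesgue differentiation theorem, $|G|\le\delta/2$ a.e.\ in the rest of $Q_j$. Summing over these cubes and using \eqref{osc}, we get
\begin{equation}\label{inner}
\int_{Q_j}|G|^2\mathbf 1_\delta\le16\sum_Q\int_Q|du-A_Q|^2\le C\eta^2\sum_Q|Q|\le C\frac{\eta^2}{\delta^2}\int_{Q_j}|G|^2 .
\end{equation}

If $i\le J$, then \eqref{stop} also holds for $Q=Q_i$. Together with \eqref{chain1} this yields
\begin{equation}\label{outer}
\sum_{j=i}^J2^{-j}[G\mathbf 1_\delta]_{Q_j}^2\le C\eta^2\sum_{j\ge i}2^{-j}2^{(j-i)/2}\le C\eta^22^{-i}\le C\frac{\eta^2}{\delta^2}\,2^{-i}[G]_{Q_i}^2 .
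\end{equation}
To conclude, multiply \eqref{inner} by $2^{-j}|Q_j|^{-1}$, sum over $j<i$, and add \eqref{outer}.
\end{proof}

\section{A Jensen inequality for the dilation}

\begin{prop}\label{jensen}
There are positive constants $\kappa,\Lambda,c_*,C_*$, depending only on $n$ and $\K$, with the following property. Let $N\ge0$ and $J=N+m$, and let $u$ be qc in $\Lambda Q_J$ with $\K(u,\Lambda Q_J)<\kappa$. Then $M=\int du\,\phi_N$ satisfies
\begin{equation}\label{M}
\det M>0,\qquad H(M)\le2,\qquad\int|du|\,\phi_N\le2|M|,
\end{equation}
and
\begin{equation}\label{jensen est}
\K(M)+\frac{c_*}{|M|^2}\int|du-M|^2\phi_N\le\int\K_u\,\phi_N+C_*2^{-N/2}.
\end{equation}
\end{prop}

\begin{proof}
We will choose three small parameters $\theta,\delta,\eta$, in this order, and then take $\kappa$ and $\Lambda$ from Lemma \ref{stability}. The statement is invariant under composition on the left with elements of $CO(n)$, so we may use the normalization and notation of the previous section. For small $\eta$, \eqref{chain2} and \eqref{compare} give \eqref{M} and $|M|\ge1$.

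\smallskip
\emph{Step 1: coercivity.} We apply the weighted Korn inequality, Lemma \ref{korn}, to $w(x)=u(x)-Mx$. It gives a constant matrix $B$ with
\[
\|G-B\|_J^2\le C\|S(G)\|_J^2+C2^{-J}[G]_{Q_J}^2 .
\]
By \eqref{chain2}, $\sum_{j=N}^J2^{-j}[G]_{Q_j}^2\le C2^{-N/2}$. Since $|S(G)|\le|G|$, the first inequality in \eqref{compare} shows that
\[
\|G-B\|_J^2\le C\int|S(G)|^2\phi_N+C2^{-N/2}.
\]
Now $\int G\phi_N=0$, so $|B|\le\int|G-B|\phi_N\le C\|G-B\|_J$. Consequently
\begin{equation}\label{coercive}
\|G\|_J^2\le C_1\int|S(G)|^2\phi_N+C_12^{-N/2},
\end{equation}
where $C_1$ depends only on $n$.

\smallskip
\emph{Step 2: a pointwise inequality.} Let $\theta>0$. By Definition \ref{regular}(c), there is $\delta\in(0,1)$ such that $\K$ is $C^2$ near the set $\{|A-I|\le2\delta\}$, and on this set
\[
\tfrac12D^2\K(A)[F,F]\ge c|S(F)|^2-\theta|F|^2\qquad\text{for all matrices }F .
\]
Take $\eta$ so small that $|M-I|\le\delta$. We claim that a.e.\ in $Q_J$,
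\begin{equation}\label{taylor}
\K(M+G)\ge\K(M)+D\K(M)[G]+c|S(G)|^2-\theta|G|^2-L|G|^2\mathbf 1_\delta,
\end{equation}
where
\[
L=c+\sup_{|A-I|\le\delta}\big(\delta^{-2}\K(A)+\delta^{-1}|D\K(A)|\big).
\]
Where $|G|\le\delta$, this is Taylor's formula. Where $|G|>\delta$, the right-hand side is nonpositive and the left-hand side is nonnegative.

\smallskip
\emph{Step 3: integration.} We integrate \eqref{taylor} against $\phi_N$. The linear term drops out. Using \eqref{coercive}, \eqref{compare} and Lemma \ref{absorb}, we obtain
\[
\int\K_u\,\phi_N-\K(M)\ge\Big(\frac c{C_1}-C_2\theta-C_2L\frac{\eta^2}{\delta^2}\Big)\|G\|_J^2-c\,2^{-N/2},
\]
where $C_2$ depends only on $n$. Choose $\theta=c/(4C_1C_2)$. This fixes $\delta$ and $L$. Then choose $\eta$ so small that all the previous requirements are met and the coefficient of $\|G\|_J^2$ is at least $c/(2C_1)$. Now \eqref{jensen est} follows from \eqref{compare} and $|M|\ge1$.
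\end{proof}

From now on $\kappa$ and $\Lambda$ are the constants of Proposition \ref{jensen}. We decrease $\kappa$, if necessary, so that $\K(A)<\kappa$ implies $H(A)\le2$.

\section{Approximation by diffeomorphisms}

\begin{proof}[Proof of Theorem \ref{main}]
After decreasing $\tau$ we may assume that
\begin{equation}\label{tau}
\tau(x)\le\tfrac12\min\{1,\dist(u(x),\p\Om')\}.
\end{equation}
Fix $N$ with $C_*2^{-N/2}\le\e/2$, and let $\sigma$ correspond to $\e/2$ in \eqref{unif cont}. Let $O$ be an open set containing $E$ on which $u$ is a $C^\infty$ diffeomorphism. If no set $E$ is given, take $E=O=\emptyset$.

Choose a smooth function $r:\Om\to[0,\infty)$ that vanishes near $E$, is positive on $\Om\setminus O$, and satisfies, for all $x\in\Om$,
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $x+r(x)\Lambda\bar Q_J\subset\Om\cap B(x,\tau(x))$;
\item $|u(x+r(x)y)-u(x)|<\tau(x)$ for all $y\in\bar Q_J$;
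\item $2^{J+1}\sqrt n\,|\nabla r(x)|\le\sigma$.
\end{enumerate}
For instance, take a family of nonnegative bump functions that is locally finite in $\Om$, with compact supports in $\Om\setminus E$, whose sum is positive on $\Om\setminus O$. Then add them with sufficiently small positive coefficients. Define
\begin{equation}\label{def v}
v(x)=\int u(x+r(x)y)\,\phi_N(y)\,dy .
\end{equation}
By (ii), $|v-u|<\tau$, and clearly $v=u$ near $E$.

Suppose that $r(x)=0$. Then $x\in O$ and $\nabla r(x)=0$. Hence $v$ is smooth near $x$ and $dv(x)=du(x)$. The bound on $\K_v(x)$ in \eqref{main est} holds because $\K_u$ is continuous at $x$.

Suppose that $r(x)>0$. The substitution $z=x+r(x)y$ in \eqref{def v} shows that $v$ is smooth near $x$. Furthermore,
\[
dv(x)=\int du(x+r(x)y)\big(I+y\otimes\nabla r(x)\big)\phi_N(y)\,dy .
\]
This identity is clear for smooth mappings, and it extends to $u$ by approximation in $W^{1,1}_{loc}$. Set
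\begin{equation}\label{def Mx}
M(x)=\int du(x+r(x)y)\,\phi_N(y)\,dy .
\end{equation}
By (i), Proposition \ref{jensen} applies to $y\mapsto u(x+r(x)y)$. From \eqref{M} and (iii) we get
\begin{equation}\label{dv}
|dv(x)-M(x)|\le\sigma|M(x)| .
\end{equation}
Therefore, by \eqref{unif cont} and \eqref{jensen est}, we have $\det dv(x)>0$, $H(dv(x))\le3$, and
\[
\K_v(x)\le\K(M(x))+\frac\e2\le\K\big(u,\Om\cap B(x,\tau(x))\big)+\e .
\]

It remains to see that $v$ is a bijection onto $\Om'$. By \eqref{tau}, the mappings $(1-s)u+sv$, $0\le s\le1$, send $\Om$ into $\Om'$. This homotopy is proper. Indeed, if $(1-s)u(x)+sv(x)$ lies in a compact set $T\subset\Om'$, then $\dist(u(x),T)\le\frac12$ and $\dist(u(x),\p\Om')\ge\frac23\dist(T,\p\Om')$, so $x$ lies in a fixed compact subset of $\Om$. Hence $v:\Om\to\Om'$ is proper and has the same degree as $u$, namely one. Since $\det dv>0$ everywhere, each point of $\Om'$ has exactly one preimage.
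\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Apply Theorem \ref{main} with $\tau(x)=\dist(x,\p\Om)$ to any $u\in\mathcal A$ with $\K(u,\Om)<\kappa$. The resulting diffeomorphism belongs to $\mathcal A$, and $\e>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
Embed $Y$ isometrically in some $\R^d$, and let $\pi$ be the nearest point projection from a tubular neighborhood onto $Y$. Fix $N$ with $C_*2^{-N/2}\le\e/2$. Since $\phi_N$ is radial, for small $r>0$ we can define
\[
\tilde u(x)=\int_{T_xX}u(\exp_x(ry))\,\phi_N(y)\,dy,\qquad v=\pi\circ\tilde u .
\]
These mappings are smooth, and they converge uniformly to $u$ as $r\to0$. Below, $O(r)$ and $o(1)$ refer to $r\to0$ and are uniform in the point $x_0\in X$.

Identify $T_{x_0}X$ and $T_{u(x_0)}Y$ with $\R^n$ by orientation preserving isometries. Let $p$ be the orthogonal projection of $\R^d$ onto $T_{u(x_0)}Y$, and set
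\[
f(y)=p\big(u(\exp_{x_0}(ry))\big),\qquad y\in\Lambda Q_J .
\]
On the sets involved, $\exp_{x_0}$ and $p|_Y$ are diffeomorphisms whose differentials are within $o(1)$ of isometries. By \eqref{unif cont}, $f$ is therefore qc with $\K(f,\Lambda Q_J)\le\K(u,X)+o(1)<\kappa$. Proposition \ref{jensen} shows that $M=r^{-1}\int df\,\phi_N$ satisfies
\[
\det M>0,\qquad H(M)\le2,\qquad\K(M)\le\K(u,X)+\frac\e2+o(1).
\]

Trivialize $TX$ near $x_0$ by parallel transport along geodesics from $x_0$. Then we can write $\exp_x(z)=\exp_{x_0}\Psi(x,z)$, where $\Psi$ is smooth, $\Psi(x_0,z)=z$, and $d_x\Psi(x_0,z)=I+O(|z|)$. Differentiating under the integral as in the proof of Theorem \ref{main}, we find
\[
d\tilde u(x_0)=\int d(u\circ\exp_{x_0})(ry)\,\big(I+O(r)\big)\,\phi_N(y)\,dy .
\]
We also have $d\pi(\tilde u(x_0))=p+o(1)$ and $|d(u\circ\exp_{x_0})(ry)|\le2r^{-1}|df(y)|$. Together with \eqref{M}, these give
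\[
dv(x_0)=M+o(1)|M|
\]
as linear maps into $\R^d$. The oriented planes $T_{v(x_0)}Y$ and $T_{u(x_0)}Y$ are within $o(1)$ of each other. By \eqref{unif cont}, for small $r$ the mapping $v$ is an orientation preserving local diffeomorphism with $\K(v,X)\le\K(u,X)+\e$. It is homotopic to $u$, so it is a covering of degree one, that is, a diffeomorphism.
\end{proof}

\section{The outer, inner and linear dilations}

The second term on the left of \eqref{jensen est} has not been used so far. It bounds the variance of $du$, and this is what we need for the dilations \eqref{classical}.

\begin{lemma}\label{semiconvex}
Let $K\in\{K_O,K_I,H\}$, and let $M\in GL^+(n)$ satisfy $H(M)\le2$. There is a linear functional $\ell$ such that, for all $A\in GL^+(n)$,
\[
\log K(A)\ge\log K(M)+\ell(A-M)-C\frac{|A-M|^2}{|M|^2}.
\]
\end{lemma}

\begin{proof}
We may assume $|M|=1$. The functions $\log K_O$, $\log K_I$ and $\log H$ are the maxima, over unit vectors $\xi$ and $\zeta$, of
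\[
n\log|A\xi|-\log\det A,\qquad\log\det A-n\log|A\xi|,\qquad\log|A\xi|-\log|A\zeta|,
\]
respectively. Let $g$ be a function in the relevant family with $g(M)=\log K(M)$, and set $\ell=Dg(M)$. There is $\rho=\rho(n)>0$ such that $g$ and its first two derivatives are bounded by $C$ on $\{|A-M|\le\rho\}$. On this set the claim follows from $\log K\ge g$ and Taylor's formula. Outside it, the claim follows from $\log K\ge0$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classical}]
Let $h=\log H(u,\Om)$. If $h=0$, then $u$ is a M\"obius transformation by Liouville's theorem, and we take $v=u$. Suppose $h>0$.

Let $\K$ be the Ahlfors dilation in \eqref{smooth}, so that the constants of Proposition \ref{jensen} depend only on $n$. Since $\K\le n(\log H)^2$, we have $\K(u,\Om)\le nh^2<\kappa$ if $H_n$ is close enough to $1$. Construct $v$ by \eqref{def v}, with $E=\emptyset$ and $\e=h^2$. Take $\sigma$ so small that \eqref{unif cont} also holds, with error $h^2$, for $\log K_O$, $\log K_I$ and $\log H$. Then \eqref{jensen est} shows that the matrix \eqref{def Mx} satisfies
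\[
\frac1{|M(x)|^2}\int|du(x+r(x)y)-M(x)|^2\phi_N(y)\,dy\le Ch^2 .
\]
Apply Lemma \ref{semiconvex} with $A=du(x+r(x)y)$ and integrate against $\phi_N$. The linear term vanishes, so $\log K(M(x))\le\log K(u,\Om)+Ch^2$. By \eqref{dv},
\[
\log K(v,\Om)\le\log K(u,\Om)+Ch^2 .
\]
Since $h\le H(u,\Om)-1$ and $K(u,\Om)\le H_n^{\,n-1}$, the theorem follows.
\end{proof}

\section{The Poisson flow of quasiconformal mappings}

\begin{proof}[Proof of Theorem \ref{flow}]
Estimate \eqref{chain1} now holds for all $j$, so $\int|du|\,P<\infty$. It follows that $P_t*|du|$ is locally bounded for each $t>0$, and that $(P_t*du)(x)$ is a harmonic function of $(x,t)\in\R^n\times(0,\infty)$. For fixed $x$ and a.e.\ $y$,
\[
|u(x+y)-u(y)|\le|x|\int_0^1|du(sx+y)|\,ds .
\]
Hence the integral in \eqref{def flow} converges absolutely, with a bound that is locally uniform in $x$.

If $P_t(y)$ is replaced in \eqref{def flow} by $\chi(2^{-N}y/t)P_t(y)$, we obtain smooth mappings. As $N\to\infty$ they converge pointwise to $u_t$, and their differentials converge locally uniformly to $P_t*du$. Thus $du_t=P_t*du$, and $u_t$ is real analytic.

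Fix $x$ and $t$, apply Proposition \ref{jensen} to $y\mapsto u(x+ty)$, and let $N\to\infty$. The matrices $\int du(x+ty)\phi_N(y)\,dy$ converge to $du_t(x)$. In the limit, \eqref{M} gives $du_t(x)\ne0$, $\det du_t(x)>0$ and $H(du_t(x))\le2$, while \eqref{jensen est} gives \eqref{jensen entire}. By Proposition \ref{zorich}, $u_t$ is a qc diffeomorphism of $\R^n$.

In particular $\K(u_t,\R^n)<\kappa$, so the above applies to $u_t$ in place of $u$. Since $du_{t+s}=P_s*du_t$, we conclude that $\K(u_{t+s},\R^n)\le\K(u_t,\R^n)$.

Finally, $P_t(y)\le CtP(y)$ for $|y|\ge1$ and $t\le1$. So the region $|y|\ge1$ contributes $O(t)$ to \eqref{def flow}, locally uniformly in $x$. By the continuity of $u$, the integral over $|y|<1$ tends to $u(x)-u(0)$ locally uniformly as $t\to0$.
\end{proof}

\begin{rmrk}\label{spiral}
Theorem \ref{flow} is false for the outer dilation. Write points of $\R^n$ as $(z,x')\in\mathbb C\times\R^{n-2}$, and for small $\gamma>0$ let
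\[
u(z,x')=\big(z|z|^{i\gamma},\lambda x'\big),\qquad\lambda=\sqrt{1+\gamma^2/4}+\gamma/2 .
\]
The singular values of $du$ are $\lambda,\dots,\lambda,\lambda^{-1}$, so $K_O(u,\R^n)=\lambda^2=1+\gamma+O(\gamma^2)$. By symmetry, $du_1(0)$ acts on $\mathbb C$ as multiplication by $\mu=(1+i\gamma/2)\int|z|^{i\gamma}P$. The marginal of $P$ on $\mathbb C$ is the two dimensional Poisson kernel, whence $\int|z|^{i\gamma}P=\pi^{-1/2}\,\Gamma(1+\frac{i\gamma}2)\Gamma(\frac12-\frac{i\gamma}2)$ and
\[
|\mu|^2=\Big(1+\frac{\gamma^2}4\Big)\frac{\pi\gamma}{\sinh\pi\gamma}=1-\Big(\frac{\pi^2}6-\frac14\Big)\gamma^2+O(\gamma^4).
\]
Thus $K_O(du_1(0))=\lambda^2/|\mu|^2$ exceeds $K_O(u,\R^n)$ by an amount of order $\gamma^2$. This is the order of the error in Theorem \ref{thm classical}.
\end{rmrk}

\appendix

\section{A weighted Korn inequality for the Ahlfors operator}

\begin{lemma}\label{korn}
Let $n\ge3$, $J\ge0$ and $w\in W^{1,2}(Q_J,\R^n)$. There is a constant matrix $B$ such that
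\[
\|dw-B\|_J^2\le C\|S(dw)\|_J^2+C2^{-J}[dw]_{Q_J}^2,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
For $b\in\R^n$, let $L_b(x)$ be the differential of $2(b\cdot x)x-|x|^2b$. It is linear in $b$ and in $x$, and $\tr L_b(x)=2n\,b\cdot x$. Hence $L_b$ has mean zero on $Q_j$, and for every constant matrix $B$,
\begin{equation}\label{equiv}
C^{-1}\big(|B|+2^j|b|\big)\le[B+L_b]_{Q_j}\le C\big(|B|+2^j|b|\big).
\end{equation}
Set $s_j=[S(dw)]_{Q_j}$ and $T=[dw]_{Q_J}$. By Proposition \ref{korn cube} there are $B_j$ and $b_j$ with
\[
[dw-B_j-L_{b_j}]_{Q_j}\le Cs_j,\qquad0\le j\le J .
\]
Compare the estimates for $j$ and $j+1$ on the cube $Q_j$. Using \eqref{equiv} and $s_j\le2^{n/2}s_{j+1}$, we obtain
\[
|B_{j+1}-B_j|+2^j|b_{j+1}-b_j|\le Cs_{j+1}.
\]
Since $s_J\le T$, we also have $2^J|b_J|\le CT$.

We sum the increments of $B_j$ starting from the smallest cube, and those of $b_j$ starting from the largest:
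\[
|B_j-B_0|\le C\sum_{i\le j}s_i,\qquad2^j|b_j|\le C\sum_{i>j}2^{j-i}s_i+C2^{j-J}T .
\]
Now $[dw-B_0]_{Q_j}\le Cs_j+|B_j-B_0|+C2^j|b_j|$. Multiplying by $2^{-j/2}$ gives
\[
2^{-j/2}[dw-B_0]_{Q_j}\le C\sum_{i=0}^J2^{-|i-j|/2}\big(2^{-i/2}s_i\big)+C2^{-(J-j)/2}\big(2^{-J/2}T\big).
\]
Take the $\ell^2$ norm in $j$ and apply Young's inequality for convolutions. This proves the lemma with $B=B_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, A somewhat new approach to quasiconformal mappings in $\R^n$, in \emph{Complex Analysis (Lexington, 1976)}, Lecture Notes in Math. 599, Springer, 1977, 1--6.

\bibitem{Bi} C.~J. Bishop, BiLipschitz approximations of quasiconformal maps, \emph{Ann. Acad. Sci. Fenn. Math.} 27 (2002), 97--108.

\bibitem{Da} S. Dain, Generalized Korn's inequality and conformal Killing vectors, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 535--540.

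\bibitem{IM} T. Iwaniec and G. Martin, \emph{Geometric Function Theory and Non-linear Analysis}, Oxford University Press, 2001.

\bibitem{Jo} F. John, Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains, \emph{Comm. Pure Appl. Math.} 25 (1972), 617--634.

\bibitem{Ki} M. Kiikka, Diffeomorphic approximation of quasiconformal and quasisymmetric homeomorphisms, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 8 (1983), 251--256.

\bibitem{KO} V.~A. Kondrat'ev and O.~A. Oleinik, Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities, \emph{Russian Math. Surveys} 43:5 (1988), 65--119.

\bibitem{Ko} A.~P. Kopylov, The approximation of spatial quasiconformal mappings that are close to conformal ones by smooth quasiconformal mappings, \emph{Siberian Math. J.} 13 (1972), 67--75.

\bibitem{KT} J. Kristensen and A. Taheri, Partial regularity of strong local minimizers in the multi-dimensional calculus of variations, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 63--89.

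\bibitem{LV} O. Lehto and K.~I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{Mc} B.~B. McMillan, Indecomposable quasiconformal maps of manifolds, arXiv:2605.21894 (2026).

\bibitem{Mi} J. Milnor, On manifolds homeomorphic to the $7$-sphere, \emph{Ann. of Math.} 64 (1956), 399--405.

\bibitem{OA} OpenAI, \emph{Strong diffeomorphic approximation in three dimensions for $1\le p\le2$}, and \emph{Strong diffeomorphic approximation in three dimensions for $p>2$}, preprints (2026), github.com/openai/math.

\bibitem{Re70} Yu.~G. Reshetnyak, Estimates for certain differential operators with finite-dimensional kernel, \emph{Siberian Math. J.} 11 (1970), 315--326.

\bibitem{Re94} Yu.~G. Reshetnyak, \emph{Stability Theorems in Geometry and Analysis}, Kluwer, 1994.

\bibitem{SS} D.~E. Spector and S.~J. Spector, Uniqueness of equilibrium with sufficiently small strains in finite elasticity, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 409--449.

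\bibitem{Va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Zo} V.~A. Zorich, A theorem of M.~A. Lavrent'ev on quasiconformal space maps, \emph{Mat. Sb.} 74 (1967), 417--433.

\end{thebibliography}

\end{document}
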